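\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\clubsacks}{\mathbb{S}^{\mathsf{Cub}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\restric}{{\upharpoonright}}

\title{A Null Ideal for Inaccessibles from a Single Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Friedman and Laguzzi proved that if $\kappa$ is inaccessible and
$\Diamond_{\kappa^+}(S^{\kappa^+}_\kappa)$ holds, then there is a tree forcing
on $2^{<\kappa}$ which is $<\kappa$-closed, $\kappa^+$-cc and
$\kappa^\kappa$-bounding. We give a short proof of their theorem. Our forcing
is generated by one almost increasing sequence of partial functions from
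$\kappa$ to $2$, and a diagonal union takes the place of fusion. The same
sequence yields an explicit base for the associated null ideal.
\end{abstract}

\section{Introduction}

The search for an analogue of random forcing at an inaccessible cardinal
$\kappa$ led Shelah to the following problem (see \cite[Section 1]{FL}).

\begin{quote}
Is there a nontrivial forcing that combines $<\kappa$-closure and the
$\kappa^+$-chain condition with $\kappa^\kappa$-bounding?
\end{quote}

With strategic closure in place of closure, Shelah \cite{Sh} found one for
weakly compact $\kappa$. Cohen and Shelah \cite{CS} found one from a diamond
sequence on a suitable stationary subset of $\kappa$. Friedman and Laguzzi
\cite{FL} obtained full closure at any inaccessible $\kappa$, assuming
$\Diamond_{\kappa^+}(S^{\kappa^+}_\kappa)$; their forcing is a suborder of club
Sacks forcing. We reprove this theorem, with the same hypothesis and
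conclusion but a different suborder (Proposition \ref{main}).

The construction in \cite{FL} follows Jensen \cite{J}. It adds $\kappa$ many
trees at each of $\kappa^+$ stages, closes under several operations, and
carries five inductive requirements. The trees are ranked, and separate fusions
deal with antichains and with names. Here each stage adds a single partial
function $p_\lambda$, which almost extends the earlier ones, and the forcing
consists of all conditions almost contained in some $p_\lambda$. Closure is
then automatic. Moreover, every condition, whenever it appears, agrees with
$p_\lambda$ on a tail of their common domain. So a dense set that has been
dealt with at stage $\lambda$ needs no attention later, and ranks become
unnecessary. One statement about dense sets (Proposition \ref{capture}) gives
both the chain condition and bounding.

Several ingredients are borrowed. Sealing dense sets that have been guessed in
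advance is Jensen's method, used at $\kappa^+$ in \cite{FL}. Silver conditions
on uncountable cardinals go back to Baumgartner \cite{B}, and treating all
initial segments of one length in turn is the usual step in Silver fusion.
Kanovei and Lyubetsky \cite{KL} built a Jensen forcing on $\omega$ from Silver
trees, invariant under finite changes; it adds infinitely many generators at
each stage. Generating a poset by small changes to a coherent family is
familiar from coherent Suslin trees and forests (see \cite{E}). Our
contribution is the observation that one tower suffices for the present
problem. No result of these papers is used in the proofs.

Section \ref{prelim} fixes notation and Section \ref{construction} proves the
theorem. Section \ref{ideal} recovers for our forcing the propositions of
\cite{FL} on null sets and measurability. Section \ref{remarks} shows that
inaccessibility is necessary.

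\section{Preliminaries}\label{prelim}

Throughout, $\kappa$ is strongly inaccessible, and $2^\gamma$ is the set of
binary sequences of length $\gamma$. Thus $|2^\gamma|<\kappa$ for
$\gamma<\kappa$, and $|2^{<\kappa}|=\kappa$.

\begin{itemize}

\item Club Sacks forcing $\clubsacks$ is the set of trees
$T\subseteq 2^{<\kappa}$ which have no terminal nodes, are closed under unions
of chains of length $<\kappa$, and split at exactly the nodes whose length lies
in some club. It is ordered by inclusion. We write $T_s$ for the set of nodes
of $T$ comparable with $s$.

\item $\V$ is the set of partial functions $p$ from $\kappa$ to $2$ such that
$C_p:=\kappa\setminus\dom(p)$ is club. Larger functions are stronger
conditions. Put
\[
T(p):=\{s\in 2^{<\kappa}: s\cup p\text{ is a function}\},\qquad
[p]:=\{x\in 2^\kappa: p\subseteq x\}.
\]
The tree $T(p)$ splits exactly at the levels in $C_p$, its set of branches is
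$[p]$, and $q\supseteq p$ iff $T(q)\subseteq T(p)$. So $p\mapsto T(p)$
identifies $\V$ with a suborder of $\clubsacks$. If the union of fewer than
$\kappa$ members of $\V$ is a function, then it belongs to $\V$, and its tree
is the intersection of their trees.

\item For $p\in\V$, $\gamma<\kappa$ and $s\in 2^\gamma$, overwriting $p$ by $s$
gives
\[
s*p:=s\cup p\restric[\gamma,\kappa)\in\V .
\]
If $s\in T(p)$, then $s*p\supseteq p$ and $T(s*p)=T(p)_s$. We write
$p\subseteq^* q$ for $|p\setminus q|<\kappa$. In that case
$s*p\subseteq s*q$ for all sufficiently long $s$. In particular,
\begin{equation}\label{tail}
\text{if $p\subseteq^* q$, then $p\subseteq s*q$ for all sufficiently long
$s\in T(p)$.}
\end{equation}

\item A forcing is $\kappa^\kappa$-bounding if, for every name $\dot f$ for an
element of $\kappa^\kappa$, every condition has an extension forcing
$\forall\gamma<\kappa\,(\dot f(\gamma)<z(\gamma))$ for some ground model
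$z\in\kappa^\kappa$.

\item Let $S:=S^{\kappa^+}_\kappa=\{\lambda<\kappa^+:\cf(\lambda)=\kappa\}$ and
$K:=\kappa\times 2^{<\kappa}$. We use $\Diamond_{\kappa^+}(S)$ in this form:
there are sets $X_\lambda\subseteq K\times\lambda$, for $\lambda\in S$, such
that every $X\subseteq K\times\kappa^+$ satisfies
$X\cap(K\times\lambda)=X_\lambda$ for stationarily many $\lambda\in S$. This is
equivalent to the usual form, because $|K|=\kappa$, and so a bijection from
$K\times\kappa^+$ to $\kappa^+$ maps $K\times\lambda$ onto $\lambda$ for club
many $\lambda$.

\end{itemize}

\section{The main construction}\label{construction}

Assume $\Diamond_{\kappa^+}(S)$ and fix $\langle X_\lambda:\lambda\in S\rangle$
as above. We choose $p_\lambda\in\V$ by recursion on $\lambda<\kappa^+$. The
choices made below $\lambda$ determine
\[
\F_\lambda:=\{p\in\V: p\subseteq^* p_\alpha\text{ for some }\alpha<\lambda\}
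\]
and, when $\lambda\in S$, its subsets
\[
D^\lambda_\gamma:=\{t*p_\beta:(\gamma,t,\beta)\in X_\lambda\}
\qquad(\gamma<\kappa).
\]
Call $\lambda\in S$ \emph{active} if every $D^\lambda_\gamma$ is dense in
$\F_\lambda$. There are two requirements:

\begin{itemize}
\item[(P1)] $p_\alpha\subseteq^* p_\lambda$ for all $\alpha<\lambda$;
\item[(P2)] if $\lambda$ is active, $\gamma<\kappa$ and $s\in 2^{\gamma+1}$,
then $s*p_\lambda$ extends a member of $D^\lambda_\gamma$.
\end{itemize}

Note that $\F_\lambda$ is closed under each map $p\mapsto s*p$. Also, if
$\cf(\lambda)\geq\kappa$ and (P1) holds below $\lambda$, then
\begin{equation}\label{closed}
\text{$\F_\lambda$ is closed under unions of chains of length $<\kappa$.}
\end{equation}
Indeed, the members of such a chain are all almost contained in one $p_\alpha$,
and by the regularity of $\kappa$ so is their union.

The recursion starts with $p_0:=\emptyset$ and has two further cases.

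\begin{enumerate}

\item Case $0<\cf(\lambda)<\kappa$, including successors. Fix a cofinal
$a\subseteq\lambda$ of size $<\kappa$. Take $s$ so long that
$\{s*p_\alpha:\alpha\in a\}$ is a chain, and let $p_\lambda$ be its union.

\item Case $\cf(\lambda)=\kappa$. List $\lambda$ as
$\{\alpha_\gamma:\gamma<\kappa\}$. Let $D_\gamma:=D^\lambda_\gamma$ if
$\lambda$ is active, and $D_\gamma:=\F_\lambda$ otherwise. Choose a
$\subseteq$-increasing sequence $\langle r_\gamma:\gamma<\kappa\rangle$ in
$\F_\lambda$ such that, for each $\gamma$, the condition $r_\gamma$ lies in all
the sets
\[
E_s:=\{r\in\F_\lambda: p_{\alpha_\gamma}\subseteq^* r
\text{ and $s*r$ extends a member of $D_\gamma$}\}
\qquad(s\in 2^{\gamma+1}).
\]
Let $p_\lambda$ be the diagonal union
\[
p_\lambda:=\bigcup_{\gamma<\kappa} r_\gamma\restric[\gamma+1,\kappa).
\]

\end{enumerate}

The forcing is $\F:=\F_{\kappa^+}$.

\begin{proposition}\label{recursion}
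The recursion can be carried out, and each $p_\lambda$ is a member of $\V$
satisfying \textup{(P1)} and \textup{(P2)}.
\end{proposition}

\begin{proof}
In case 1, a suitable $s$ exists by (P1) below $\lambda$, since $a$ has fewer
than $\kappa$ pairs. The union is in $\V$ and satisfies (P1), and (P2) is
vacuous.

In case 2, fix $s\in 2^{\gamma+1}$. The set $E_s$ is open, and we check that it
is dense. Let $p\in\F_\lambda$, and take $\beta\in[\alpha_\gamma,\lambda)$ with
$p\subseteq^* p_\beta$. By \eqref{tail} we can extend $p$ to a condition of the
form $u*p_\beta$, so we may assume $p_{\alpha_\gamma}\subseteq^* p$. Pick
$d\in D_\gamma$ extending $s*p$, and pick $t\in T(p)$ of length $\gamma+1$.
Then $r:=t*d$ extends $p$ and $s*r=d$, so $r\in E_s$.

By \eqref{closed} and $|2^{\gamma+1}|<\kappa$, the set
$\bigcap_{s\in 2^{\gamma+1}}E_s$ is dense. Using \eqref{closed} again, we can
choose $r_\gamma$ in it extending all the earlier $r_\xi$.

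Since the $r_\gamma$ form a chain, $p_\lambda$ is a function. The complement of
its domain is
\[
\{\delta<\kappa:\delta\in C_{r_\gamma}\text{ for all }\gamma<\delta\},
\]
a diagonal intersection of clubs. Hence $p_\lambda\in\V$. Finally,
$p_{\alpha_\gamma}\subseteq^* r_\gamma\subseteq^* p_\lambda$ gives (P1), and
$s*r_\gamma\subseteq s*p_\lambda$ for $s\in 2^{\gamma+1}$ gives (P2).
\end{proof}

\begin{proposition}\label{capture}
Let $D_\gamma$, for $\gamma<\kappa$, be open dense subsets of $\F$. Then there
are arbitrarily large $\lambda<\kappa^+$ such that
\[
s*p_\lambda\in D_\gamma\qquad
\text{for all $\gamma<\kappa$ and $s\in 2^{\gamma+1}$.}
\]
\end{proposition}

\begin{proof}
Let $X:=\{(\gamma,t,\beta)\in K\times\kappa^+: t*p_\beta\in D_\gamma\}$. By
\eqref{tail}, the conditions $t*p_\beta$ are dense in $\F$. So for all
$(\gamma,s)\in K$ and $\alpha<\kappa^+$ there is $(\gamma,t,\beta)\in X$ with
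$t*p_\beta\supseteq s*p_\alpha$. As $|K|=\kappa$, we can take
$\beta<h(\alpha)$ for some function $h:\kappa^+\to\kappa^+$.

Stationarily many $\lambda\in S$ are closed under $h$ and satisfy
$X_\lambda=X\cap(K\times\lambda)$. For such $\lambda$ we have
$D^\lambda_\gamma\subseteq D_\gamma$. Moreover, each member of $\F_\lambda$
extends by \eqref{tail} to some $s*p_\alpha$ with $\alpha<\lambda$, and hence
to a member of $D^\lambda_\gamma$. Thus $\lambda$ is active, and the conclusion
follows from (P2) and the openness of $D_\gamma$.
\end{proof}

\begin{proposition}[The Friedman--Laguzzi theorem]\label{main}
Suppose that $\kappa$ is inaccessible and
$\Diamond_{\kappa^+}(S^{\kappa^+}_\kappa)$ holds. Then $\F$, viewed as a
suborder of $\clubsacks$, contains $2^{<\kappa}$, is closed under
$T\mapsto T_s$ for $s\in T$, and adds a new element of $2^\kappa$. It is
$<\kappa$-closed, $\kappa^+$-cc and $\kappa^\kappa$-bounding.
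\end{proposition}

\begin{proof}
We have $\emptyset\in\F$, and $\F$ is closed under $p\mapsto s*p$. So any
coordinate in $C_p$ can be given either value by an extension of $p$, and the
union of the generic filter is a new element of $2^\kappa$. By \eqref{closed},
$\F$ is $<\kappa$-closed; in terms of trees, it contains the intersection of
each descending sequence of length $<\kappa$.

\emph{Chain condition.} Let $A$ be a maximal antichain. Apply Proposition
\ref{capture} with every $D_\gamma$ equal to the set of extensions of members
of $A$. We get $\lambda$ such that, for each $s$ of successor length,
$s*p_\lambda$ extends some $a_s\in A$. Given $a\in A$, choose
$\mu\geq\lambda$ with $a\subseteq^* p_\mu$. For a sufficiently long
$s\in T(a)$ of successor length, $s*p_\mu$ extends both $a$ and $s*p_\lambda$.
Hence $a=a_s$, and so $|A|\leq|2^{<\kappa}|=\kappa$.

\emph{Bounding.} Let $\dot f$ name an element of $\kappa^\kappa$ and let
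$p\in\F$. By closure, the set $D_\gamma$ of conditions deciding
$\dot f\restric(\gamma+1)$ is open dense. Take $\lambda$ as in Proposition
\ref{capture}, so large that $p\subseteq^* p_\lambda$. By \eqref{tail} there
are $\delta<\kappa$ and $t\in 2^{\delta+1}$ such that $q:=t*p_\lambda$ extends
$p$.

Since $q\in D_\delta$, it decides $\dot f(\gamma)$ for $\gamma<\delta$; let
$J_\gamma$ be the singleton of that value. For $\gamma\geq\delta$, let
$J_\gamma$ be the set of values given to $\dot f(\gamma)$ by the conditions
$s*p_\lambda$ with $s\in 2^{\gamma+1}$. If $r\in\F$ extends $q$ and
$s\in T(r)$ has length $\gamma+1$, then $s*r$ extends both $r$ and
$s*q=s*p_\lambda$. Therefore $q\Vdash\dot f(\gamma)\in J_\gamma$ for every
$\gamma<\kappa$. As $|J_\gamma|\leq|2^{\gamma+1}|<\kappa$, the function
$z(\gamma):=\sup(J_\gamma)+1$ is in $\kappa^\kappa$, and $q$ forces that it
bounds $\dot f$.
\end{proof}

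\section{Ideal and measurability}\label{ideal}

The definitions in this section are those of \cite{FL}. The basic open subsets
of $2^\kappa$ are the sets $[s]$ with $s\in 2^{<\kappa}$. Borel and meager sets
are defined using unions of size $\kappa$.

\begin{definition}
A set $X\subseteq 2^\kappa$ is \emph{$\F$-null} if
$\{p\in\F:[p]\cap X=\emptyset\}$ is dense.
\end{definition}

Let $N_\lambda:=\{x\in 2^\kappa:p_\lambda\not\subseteq^* x\}$. These sets
increase with $\lambda$ by (P1), and
\begin{equation}\label{conull}
2^\kappa\setminus N_\lambda=
\bigcup\{[s*p_\lambda]: s\in 2^{<\kappa}\text{ has successor length}\}.
\end{equation}

\begin{proposition}\label{null}
A set is $\F$-null iff it is contained in some $N_\lambda$. The $\F$-null sets
form a proper ideal, closed under unions of size $\kappa$, which contains a
comeager set.
\end{proposition}

\begin{proof}
The conditions $t*p_\mu$ with $\mu\geq\lambda$ are dense, and their branches
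avoid $N_\lambda$. So $N_\lambda$ is null. Conversely, if $X$ is null, apply
Proposition \ref{capture} with every $D_\gamma$ equal to
$\{p:[p]\cap X=\emptyset\}$. Then \eqref{conull} gives $X\subseteq N_\lambda$.
Closure under unions of size $\kappa$ follows from the regularity of
$\kappa^+$, and $2^\kappa$ is not null since no $[p]$ is empty.

Now apply Proposition \ref{capture} to $D_\gamma:=\{p:\gamma+1\in\dom(p)\}$.
The domain of the resulting $p_\lambda$ contains every successor ordinal below
$\kappa$. Each $[s*p_\lambda]$ is then nowhere dense, and $N_\lambda$ is
comeager by \eqref{conull}.
\end{proof}

\paragraph{Measurability.}
The two regularity properties considered in \cite{FL} coincide for our forcing
as well.

\begin{definition}
A set $X\subseteq 2^\kappa$ is \emph{$\F$-measurable} if for densely many
$p\in\F$ one of $[p]\setminus X$ and $[p]\cap X$ is $\F$-null. It is
\emph{$\F$-regular} if it differs from a Borel set by an $\F$-null set.
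\end{definition}

By extending $p$ to avoid the null set, we see that $X$ is measurable iff the
open set $H_X:=\{p\in\F:[p]\subseteq X\text{ or }[p]\cap X=\emptyset\}$ is
dense.

\begin{proposition}
The $\F$-measurable sets are exactly the $\F$-regular sets. The club filter is
not among them.
\end{proposition}

\begin{proof}
If $X$ is measurable, apply Proposition \ref{capture} with every $D_\gamma$
equal to $H_X$. Let $B$ be the union of those closed sets $[s*p_\lambda]$ which
are contained in $X$. Then $B$ is Borel, and
$X\mathbin{\triangle}B\subseteq N_\lambda$ by \eqref{conull}.

For the converse, basic open sets are measurable, and measurability is
preserved by complements and by null changes. It remains to consider a union
$X=\bigcup_{i<\kappa}Y_i$ of measurable sets. Let $p\in\F$. If
$[q]\subseteq Y_i$ for some $i$ and some extension $q$ of $p$, we are done.
Otherwise each $[p]\cap Y_i$ is null. Indeed, given $r\in\F$, either
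$[r]\cap[p]=\emptyset$, or $r\cup p$ belongs to $\F$ by (P1) and has an
extension $q$ with $[q]\cap Y_i=\emptyset$. So $[p]\cap X$ is null by
Proposition \ref{null}.

Finally, for any $p$, filling $C_p$ with ones gives a branch in the club
filter, and filling it with zeros gives a branch outside it.
\end{proof}

\section{Concluding remarks and open questions}\label{remarks}

The last question of \cite{FL} asks whether a tree forcing can have the three
properties at a successor cardinal. If the forcing is to add a new branch, the
answer is negative. The proof is Silver's classical splitting argument, and the
observation may well be folklore.

\begin{proposition}
Let $\mu$ be regular and uncountable but not strongly inaccessible. If
$\mathbb{P}$ is $<\mu$-closed and $\mu^+$-cc, and forces that
$\dot x\in 2^\mu$ is new, then $\mathbb{P}$ is not $\mu^\mu$-bounding.
\end{proposition}

\begin{proof}
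For $\delta<\mu$, closure forces $\dot x\restric\delta$ to lie in the ground
model, and by the chain condition it has at most $\mu$ possible values. Fix an
injection $e_\delta$ of these values into $\mu$, and let
$\dot f(\delta):=e_\delta(\dot x\restric\delta)$.

Let $\theta<\mu$ be the least cardinal with $|2^\theta|\geq\mu$. By regularity,
$|2^{<\theta}|<\mu$. Below any given $p$, use closure to build conditions $q_u$
for $u\in 2^{\leq\theta}$, descending along branches, such that
$q_{u^\frown 0}$ and $q_{u^\frown 1}$ force different values of $\dot x(\xi_u)$
for some $\xi_u<\mu$. This is possible because no condition decides all of
$\dot x$. Choose $\delta<\mu$ above all $\xi_u$ with $u\in 2^{<\theta}$.
Extending each $q_u$, for $u\in 2^\theta$, to decide $\dot x\restric\delta$
yields $\mu$ distinct values of $\dot f(\delta)$. So $p$ forces no ground model
bound on $\dot f$.
\end{proof}

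We have not addressed the question in \cite{FL} about iterations. Our only use
of diamond is in Proposition \ref{capture}, at stages of cofinality $\kappa$,
and this suggests another problem.

\begin{itemize}
\item[\textbf{Question.}] For inaccessible $\kappa$, does $2^\kappa=\kappa^+$
alone yield a $\subseteq^*$-increasing sequence in $\V$ satisfying the
conclusion of Proposition \ref{capture}?
\end{itemize}

\end{document}
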